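\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CTL}{\ensuremath{\mathsf{CTL}}}
\newcommand{\QCTL}{\ensuremath{\mathsf{QCTL}}}
\newcommand{\MSO}{\ensuremath{\mathsf{MSO}}}
\newcommand{\Q}[1]{\ensuremath{\mathsf{Q}^{#1}\mathsf{CTL}}}
\newcommand{\EQ}[1]{\ensuremath{\mathsf{EQ}^{#1}\mathsf{CTL}}}
\newcommand{\AQ}[1]{\ensuremath{\mathsf{AQ}^{#1}\mathsf{CTL}}}
\newcommand{\EX}{\mathbf{EX}\,}\newcommand{\AX}{\mathbf{AX}\,}
\newcommand{\EF}{\mathbf{EF}\,}\newcommand{\AG}{\mathbf{AG}\,}
\newcommand{\EU}[2]{\mathbf{E}(#1\,\mathbf{U}\,#2)}
\newcommand{\AU}[2]{\mathbf{A}(#1\,\mathbf{U}\,#2)}
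\newcommand{\A}{\mathcal A}\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}\newcommand{\T}{\mathcal T}
\newcommand{\s}[1]{\mathsf{#1}}

\title{The Cost of Collapsing Quantifier Alternation in \QCTL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over trees of arbitrary finite arity, the temporal logic \QCTL{} collapses
to its $\exists\forall$-fragment \EQ2. Laroussinie and Markey obtained this
collapse with a $(k+1)$-exponential blow-up for formulas with $k$ nested
blocks of quantifiers. We show that $k$ exponentials suffice even when two
more blocks $\exists\forall$ are put in front of the formula, and that in this
form the bound is optimal. In particular, prenex formulas with $k$ blocks,
the first one existential, need exactly $k-2$ exponentials. For non-prenex
formulas with $k$ nested blocks, the cost is exactly $k-1$ exponentials over
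trees in which every node has at least two successors, and is $k-1$ or $k$
over all trees.

The main tool is a polynomial-size \EQ2{} formula for the \emph{complement} of
a non-alternating parity tree automaton with exponentially many states,
described by circuits. It also saves two exponentials and one quantifier
alternation in the corresponding normal form for \MSO.
\end{abstract}

\section{Introduction}

\paragraph{Logics and automata.}
Since Rabin's theorem~\cite{Rab69}, normal forms for logics over infinite
trees have been obtained by a round trip: a formula is compiled into an
automaton, and the existence of an accepting run is written back as a
formula. For monadic second-order logic (\MSO), the result has only two blocks
of set quantifiers. The trip is expensive, because each quantifier alternation
adds an exponential to the size of the automaton. We ask how many of these
exponentials have to remain in the final formula.

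\paragraph{\QCTL.}
\QCTL{} is \CTL{} with quantifiers over atomic propositions. Under the tree
semantics, which we use throughout, it has the expressive power of
\MSO~\cite{LM14}. The fragment \Q{k} allows $k$ nested blocks of quantifiers,
with temporal operators between them. The fragments \EQ{k} and \AQ{k} consist
of the prenex formulas with $k$ blocks, starting with $\exists$ and $\forall$
respectively.

The hierarchy collapses at its second level~\cite{DLM16}. The best
quantitative version we know is due to Laroussinie and
Markey~\cite[Section~6.4]{LM24}: every \Q{k} formula has an \EQ2{} equivalent
of $(k+1)$-exponential size. They also show that \Q1{} is strictly less
expressive, so the target cannot be lowered. From the complexity of
satisfiability, they deduce that any translation takes $(k-1)$-exponential
\emph{time}. This gives no lower bound on the size of formulas.

\paragraph{Tree automata.}
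The proof in~\cite{LM24} uses $\s{EU}$-automata, which run on trees of
arbitrary arity. A \Q{k} formula gives an alternating automaton of
$k$-exponential size. Alternation is then removed, at the cost of one more
exponential, and each state of the result becomes a quantified proposition.

One exponential can be saved by never listing these last states: they have
short descriptions, and their transitions are computed by small circuits.
We call such automata \emph{succinct}. Saving a second exponential is
harder, because it amounts to expressing that a succinct automaton
\emph{rejects}. The usual witness of rejection is a strategy of the opponent
in the acceptance game~\cite{GH82}. It carries exponentially many bits at each
node, whereas a small formula can only quantify over polynomially many.

\paragraph{Our contribution.}
We prove that rejection by a succinct automaton is nevertheless expressible
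by an \EQ2{} formula of polynomial size (Theorem~\ref{thm-reject}). The
existential quantifiers cut the tree into blocks of exponential height, and
spread over each block a summary of the strategy. The universal quantifiers
test the summaries against all behaviours of the automaton inside a block.
They cannot check that such a behaviour respects the counting constraints of
the automaton, and we show that a weaker check is enough once a bounded number
of siblings have been given names.

It follows that the two outermost blocks of a formula cost nothing: if $\chi$
is in \Q{k}, then $\exists P.\forall P'.\chi$ has an \EQ2{} equivalent of
$k$-exponential size (Theorem~\ref{thm-main}). We prove a matching lower bound
on size (Theorem~\ref{thm-lower}), and we treat separately the \emph{branching}
trees, in which every node has at least two successors
(Theorem~\ref{thm-branching}). Table~\ref{tab} gathers the results. One gap
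remains, for non-prenex formulas over arbitrary trees. For \MSO, the
$(k+2)$-exponential normal form with four alternations
of~\cite[Section~7.2]{LM24} becomes a $k$-exponential one with three
alternations (Theorem~\ref{thm-mso}).

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
source formulas & \cite{LM24} & upper bound & lower bound\\
\hline
$\exists P.\forall P'.\chi$ with $\chi\in\Q{k}$ & $k+2$ & $k$ & $k$\\
\EQ{k}, $k\ge2$ & $k$ & $k-2$ & $k-2$\\
\AQ{k}, $k\ge1$ & $k+1$ & $k-1$ & $k-1$\\
\Q{k}, $k\ge1$, branching trees & $k+1$ & $k-1$ & $k-1$\\
\Q{k}, $k\ge1$, all trees & $k+1$ & $k$ & $k-1$\\
\hline
\end{tabular}
\caption{Number of exponentials in a translation into \EQ2. The first two
entries for~\cite{LM24} are obtained by combining Sections~6.2 and~6.3 of that
paper, which improves on the bound stated there.}
\label{tab}
\end{table}

Spreading a state over a block of positions is the idea by which
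Thomas~\cite{Tho82} showed that one existential set quantifier suffices on
words; Potthoff~\cite{Pot94} proved the analogue for finite trees. We use it
for strategies, and to bound the size of the whole formula. Our lower bound
rests on the classical yardstick formulas~\cite{Sto74,SVW87,LM14}.

\section{Definitions}

\subsection{Trees and sizes}

A \emph{tree} $\T=(t,l)$ is a non-empty prefix-closed set
$t\subseteq\mathbb N^*$ with a labelling $l$ of its nodes by sets of
propositions. Each node~$v$ has a finite set $\s{succ}(v)$ of successors,
whose order plays no role. Leaves are allowed. The root is~$\varepsilon$, and
a \emph{branch} is a maximal path. A \emph{$P$-variant} of $\T$ is a tree that
differs from $\T$ only on the propositions in~$P$.

Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. A quantity is
\emph{$k$-exponential} in $n$ if it is at most $\exp_k(p(n))$ for some
polynomial~$p$, which may depend on~$k$. We write $[i,j]$ for intervals of
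integers. We freely turn polynomial-time computations on bit strings into
Boolean circuits, which can be done in polynomial time.

\subsection{Automata over trees of arbitrary arity}

We use two kinds of automata, with a common semantics. An automaton has a
finite set $Q$ of states, initial states $I\subseteq Q$, and priorities
$\omega\colon Q\to\mathbb N$. For each node $v$ and state $q$, it specifies an
upward-closed family $\Delta(v,q)$ of subsets of $\s{succ}(v)\times Q$. An
infinite sequence of states is \emph{accepting} if the least priority that
occurs infinitely often is even.

\begin{definition}
Consider a graph with vertex set $W\subseteq t\times Q$, in which the set
$\s{out}(v,q)$ of targets of the edges leaving $(v,q)$ is included in
$\s{succ}(v)\times Q$. This graph is
\begin{itemize}
\item a \emph{run} if $\s{out}(v,q)\in\Delta(v,q)$ for all $(v,q)\in W$, and
  every infinite path is accepting;
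\item a \emph{refutation} if $\s{out}(v,q)$ meets every member of
  $\Delta(v,q)$ for all $(v,q)\in W$, and no infinite path is accepting.
\end{itemize}
The tree is \emph{accepted} if some run contains a vertex in
$\{\varepsilon\}\times I$, and \emph{rejected} otherwise.
\end{definition}

\begin{definition}
A \emph{graded automaton} has a single initial state $q_0$. Each state $q$ has
a positive Boolean formula $\delta(q)$ over $\top$, $\bot$, literals $p$ and
$\neg p$, and atoms $\Diamond_r\theta$ and $\Box_r\theta$, where $r\ge1$ and
$\theta$ is a positive Boolean formula over $Q\cup\{\top,\bot\}$.

Let $S\subseteq\s{succ}(v)\times Q$. A successor $c$ \emph{satisfies $\theta$
in $S$} if $\theta$ is true when exactly the states $q'$ with $(c,q')\in S$
are set to true. The atom $\Diamond_r\theta$ holds if at least $r$ successors
satisfy $\theta$, and $\Box_r\theta$ holds if fewer than $r$ successors fail
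to. Literals are evaluated at $v$. Then $\Delta(v,q)$ consists of the sets $S$
for which $\delta(q)$ holds.

The \emph{size} is the sum of $|Q|$, the largest priority, and the lengths of
the formulas $\delta(q)$, with the integers $r$ written in unary.
\end{definition}

\begin{example}\label{ex-single}
Take states $q_0$ and $q_1$, of priorities $1$ and $0$, and let
\[
\delta(q_1)=\neg x\wedge\Box_1q_1,\qquad
\delta(q_0)=(x\wedge\Box_1q_1)\vee(\neg x\wedge\Diamond_1q_0\wedge\Box_2q_1).
\]
From $q_1$, the automaton accepts the trees without $x$. A successor accepted
from $q_0$ has an $x$ in its subtree, so it uses up the one exception allowed
by $\Box_2q_1$. Hence the automaton accepts the trees in which exactly one
node is labelled with $x$.
\end{example}

\begin{definition}
A \emph{succinct automaton} $\N$ of \emph{width} $m\ge1$ has the set of states
$\Gamma=\{0,1\}^m$. It is given by circuits for two functions
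$e,\omega\colon\Gamma\to[0,m]$ and three predicates: $\s{Init}(\gamma)$,
defining the initial states; $\s{Lab}(\gamma,\sigma)$, where $\sigma$ is a
label; and $\s{Next}(\gamma,j,\gamma')$, where $j\in[0,m]$.

A \emph{transition} from $(v,\gamma)$ is a pair of maps
$\iota\colon\s{succ}(v)\to[0,e(\gamma)]$ and $\rho\colon\s{succ}(v)\to\Gamma$
such that
\begin{enumerate}
\item[(T1)] $\s{Lab}(\gamma,l(v))$ holds, and
  $\s{Next}(\gamma,\iota(c),\rho(c))$ holds for every successor $c$;
\item[(T2)] each $j\in[1,e(\gamma)]$ is the \emph{index} $\iota(c)$ of at
  least one successor $c$;
\item[(T3)] no two successors have the same non-zero index.
\end{enumerate}
The family $\Delta(v,\gamma)$ consists of the sets that include
$\{(c,\rho(c))\mid c\in\s{succ}(v)\}$ for some transition. The \emph{size}
$|\N|$ is $m$ plus the total size of the circuits.
\end{definition}

By choosing transitions from the root downwards, we see that $\N$ accepts $\T$
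if, and only if, it has an \emph{accepting computation}. This is an assignment
of a state $\rho(v)$ to every node and of an index to every non-root node,
such that $\rho(\varepsilon)$ is initial, each node is followed by a
transition, and all infinite branches are accepting.

\subsection{Related formalisms}

Graded automata are a variant of those of Kupferman, Sattler and
Vardi~\cite{KSV02}, and a special case of the automata of
Walukiewicz~\cite{Wal02}. Succinct automata are essentially the
non-alternating $\s{EU}$-automata of~\cite{LM24}, presented by circuits:
non-zero indices correspond to the existential part of an $\s{EU}$-pair, and
index $0$ to its universal part. Sections~\ref{sec-game} and~\ref{sec-ops}
adapt known constructions to these models. We give the proofs because we need
the circuits to be small.

\section{Game-based semantics}\label{sec-game}

We use positional determinacy~\cite{EJ91,Zie98}. The positions of a parity
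game with finitely many priorities split into two regions, and each player has
a memoryless strategy that wins from all positions of one of them. A player
who cannot move loses.

\begin{proposition}\label{prop-game}
For every automaton and tree, there are a run and a refutation whose vertex
sets partition $t\times Q$. No run shares a vertex with a refutation. In
particular, the tree is rejected if, and only if, some refutation contains
$\{\varepsilon\}\times I$.
\end{proposition}

\begin{proof}
From $(v,q)$, Player~0 moves to some $(v,q,S)$ with $S\in\Delta(v,q)$, and
Player~1 then moves to an element of $S$. Both positions have priority
$\omega(q)$. On the region of Player~0, let $\s{out}(v,q)$ be the set chosen by
her memoryless strategy; this is a run. On the region of Player~1, let
$\s{out}(v,q)$ consist of his answers to all $S\in\Delta(v,q)$; this is a
refutation.

If a run and a refutation share a vertex, they share an edge leaving it.
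Iterating gives a common infinite path, which would be both accepting and not
accepting.
\end{proof}

\section{Operations on automata}\label{sec-ops}

\subsection{Complementation}

The \emph{dual} of a graded automaton is obtained by exchanging $\wedge$ with
$\vee$ and $\top$ with $\bot$ (also inside the formulas $\theta$), $p$ with
$\neg p$, and $\Diamond_r$ with $\Box_r$, and by adding $1$ to all priorities.

\begin{proposition}\label{prop-dual}
The dual of a graded automaton $\A$ accepts exactly the trees that $\A$
rejects.
\end{proposition}

\begin{proof}
A set $S$ satisfies the dual of $\delta(q)$ if, and only if, its complement
does not satisfy $\delta(q)$. Since $\Delta(v,q)$ is upward closed, this means
that $S$ meets every member of $\Delta(v,q)$. So the runs of the dual are the
refutations of $\A$, and Proposition~\ref{prop-game} applies.
\end{proof}

\subsection{Projection and alternation removal}

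We follow the usual simulation procedure~\cite{MS95,Wal02,LM24}, without
enumerating states. We rely on Piterman's
determinisation~\cite[Section~3.2]{Pit07}. It turns a B\"uchi word automaton
with $n$ states into an equivalent deterministic parity automaton with $O(n)$
priorities. A state is a tree with at most $n$ nodes labelled by sets of
states, together with two integers in $[1,n+1]$ that determine its priority.
A transition applies six elementary steps to this tree, and uses only the
transition relation of the current letter. Thus states have polynomially many
bits, and transitions are computed in polynomial time from that relation.

\begin{theorem}\label{thm-simu}
Given a graded automaton $\A$ and a set $P$ of propositions, one can compute in
polynomial time a succinct automaton that accepts the trees having a
$P$-variant accepted by $\A$.
\end{theorem}

\begin{proof}
Let $s$ be the size of $\A$. A \emph{trace} of an infinite word
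$R_1R_2\cdots$ of binary relations on $Q$ is a sequence $q_0q_1\cdots$ that
starts with the initial state and has $(q_{i-1},q_i)\in R_i$ for all $i$. A
B\"uchi automaton with $O(s^2)$ states can guess a non-accepting trace,
together with its least recurring priority. We determinise it and add $1$ to
the priorities. The resulting automaton $\D$ accepts the words all of whose
traces are accepting.

Different occurrences of an atom in $\delta$ are treated as different atoms. A
state of the succinct automaton consists of
\begin{itemize}
\item a valuation $\sigma$ of the propositions occurring in $\A$;
\item a relation $R\subseteq Q\times Q$, whose set of second components we
  denote by $V$;
\item a state $d$ of $\D$, which gives the priority, and an integer $e\le s$;
\item a set of \emph{claimed} atoms and, for each claimed $\alpha$, a set
  $J_\alpha\subseteq[1,e]$, with $|J_\alpha|=r$ if $\alpha=\Diamond_r\theta$
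  and $|J_\alpha|<r$ if $\alpha=\Box_r\theta$.
\end{itemize}
For each $q\in V$, we require $\delta(q)$ to be true under $\sigma$ when
exactly the claimed atoms are set to true. Bit strings that do not encode such
a tuple falsify all three predicates.

$\s{Init}$ says that $R=\{(q_0,q_0)\}$ and that $d$ is initial. $\s{Lab}$ says
that $\sigma$ agrees with the label outside $P$. Writing primes for the
components of $\gamma'$, $\s{Next}(\gamma,j,\gamma')$ says that
\begin{itemize}
\item $R'\subseteq V\times Q$, and $d'$ is the successor of $d$ on the letter
  $R'$;
\item the set $\{q'\mid(q,q')\in R'\}$ satisfies $\theta$ whenever $\delta(q)$
  has a claimed atom $\alpha=\Diamond_r\theta$ with $j\in J_\alpha$, or a
  claimed atom $\alpha=\Box_r\theta$ with $j\notin J_\alpha$.
\end{itemize}
The width can be taken polynomial in $s$, and all these conditions can be
tested in polynomial time.

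Take an accepting computation, with components $\sigma_v,R_v,V_v$ at node $v$.
Relabel the tree on $P$ according to the $\sigma_v$. Consider the vertices
$(v,q)$ with $q\in V_v$, and the edges $(v,q)\to(c,q')$ with
$c\in\s{succ}(v)$ and $(q,q')\in R_c$. By (T1)--(T3), every claimed atom of
$\delta(q)$ holds in $\s{out}(v,q)$, hence so does $\delta(q)$. Every vertex is
reachable from $(\varepsilon,q_0)$. So every infinite path is a suffix of a
trace of the word read by $\D$ along some branch, and is accepting. We have
obtained a run of $\A$.

Conversely, take a run of $\A$ on a $P$-variant, restricted to the vertices
reachable from $(\varepsilon,q_0)$. Let $R_c$ record the edges entering node
$c$, and run $\D$ along each branch. At node $v$, claim the atoms of
$\delta(q)$ that hold in $\s{out}(v,q)$, for each vertex $(v,q)$. Select $r$
witnesses for each claimed $\Diamond_r\theta$, and all the exceptions for each
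claimed $\Box_r\theta$. At most $s$ successors are selected. Number them
$1,\dots,e$, give index $0$ to the others, and define the sets $J_\alpha$
accordingly. All traces along a branch are paths of the run, so this
computation is accepting.
\end{proof}

\subsection{From succinct to graded automata}

We need two facts about finite bipartite graphs. A set of vertices on one side
can be covered by a matching if, and only if, each of its subsets $Z$ has at
least $|Z|$ neighbours~\cite{Hal35}. If a set of left vertices and a set of
right vertices can each be covered by a matching, then a single matching
covers both~\cite{MD58}.

\begin{proposition}\label{prop-hall}
A succinct automaton $\N$ can be turned into an equivalent graded automaton in
time $2^{O(|\N|)}$.
\end{proposition}

\begin{proof}
We keep the states and priorities. Fix $\gamma$, and let $e=e(\gamma)$. Let
$\theta_j$ be the disjunction of the states $\gamma'$ such that
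$\s{Next}(\gamma,j,\gamma')$, and let $\lambda$ be a disjunctive normal form of
$\s{Lab}(\gamma,\cdot)$. We set
\[
\delta(\gamma)=\lambda\ \wedge
\bigwedge_{\emptyset\ne J\subseteq[1,e]}\Diamond_{|J|}
   \Bigl(\bigvee_{j\in J}\theta_j\Bigr)\ \wedge
\bigwedge_{J\subseteq[1,e]}\Box_{|J|+1}
   \Bigl(\theta_0\vee\bigvee_{j\in[1,e]\setminus J}\theta_j\Bigr).
\]
Given $S\subseteq\s{succ}(v)\times\Gamma$, join $j\in[1,e]$ to the successors
that satisfy $\theta_j$ in $S$. Call a successor \emph{forced} if it does not
satisfy $\theta_0$. Then $S$ includes a transition of $\N$ if, and only if,
$\lambda$ holds and some matching covers $[1,e]$ and all forced successors.

The first big conjunction is Hall's condition for $[1,e]$. The second says
that at most $|J|$ forced successors have all their neighbours in $J$, which is
Hall's condition for the forced successors. So both automata have the same
families $\Delta(v,\gamma)$. It remains to add an initial state, whose formula
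is the disjunction of the $\delta(\gamma)$ with $\gamma$ initial.
\end{proof}

\section{Application to \QCTL}

\subsection{Syntax and semantics}

Formulas are given by
\[
\phi,\psi::=p\mid\neg\phi\mid\phi\vee\psi\mid\EX\phi\mid\AX\phi\mid
\EU\phi\psi\mid\AU\phi\psi\mid\exists p.\phi .
\]
The \CTL{} operators have their usual meaning, with path quantifiers ranging
over branches. The formula $\exists p.\phi$ holds at a node if $\phi$ holds
there in some $\{p\}$-variant. We use the standard abbreviations, including
$\EF$, $\AG$ and $\forall$. A tree satisfies a formula if its root does. The
size of a formula is that of its syntax tree.

A \emph{block} $\exists P$ or $\forall P$ quantifies a finite, possibly empty,
set of propositions. We let $\EQ0=\AQ0=\Q0=\CTL$. The formulas of \EQ{k+1} are
the $\exists P.\chi$ with $\chi\in\AQ{k}$, and \AQ{k+1} is defined dually. The
formulas of \Q{k+1} are obtained from \CTL{} formulas by substituting formulas
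$\exists P.\chi$, with $\chi\in\Q{k}$, for propositions. Both \EQ{k} and \AQ{k}
are included in \Q{k}.

\subsection{From \QCTL{} to automata}

The next statement is proved for $\s{EU}$-automata in~\cite[Section~6.2]{LM24}.

\begin{proposition}\label{prop-aut}
For fixed $k\ge0$, a \Q{k} formula can be turned into an equivalent graded
automaton in $k$-exponential time.
\end{proposition}

\begin{proof}
The \CTL{} operators are handled in the standard way~\cite{KVW00}. Negation is
dualisation. Suppose that we have disjoint automata for $\phi$ and $\psi$, with
initial states $q_\phi$ and $q_\psi$. We add a new initial state $q$ of
priority $1$, with $\delta(q)$ as follows:
\[
\begin{array}{ll@{\qquad}ll}
p: & p & \phi\vee\psi: & \delta(q_\phi)\vee\delta(q_\psi)\\
\EX\phi: & \Diamond_1q_\phi &
 \EU\phi\psi: & \delta(q_\psi)\vee(\delta(q_\phi)\wedge\Diamond_1q)\\
\AX\phi: & \Box_1q_\phi &
 \AU\phi\psi: & \delta(q_\psi)\vee
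   (\delta(q_\phi)\wedge\Diamond_1\top\wedge\Box_1q).
\end{array}
\]
The odd priority prevents an until from being postponed forever, and
$\Diamond_1\top$ prevents it from being postponed at a leaf. The length of
$\delta(q)$ exceeds the sum of those of $\delta(q_\phi)$ and $\delta(q_\psi)$ by
at most a constant. So a whole \CTL{} context only costs a polynomial.

A block $\exists P$ is handled by Theorem~\ref{thm-simu} followed by
Proposition~\ref{prop-hall}, at the cost of one exponential. The result follows
by induction on $k$.
\end{proof}

\subsection{From succinct automata to \QCTL}\label{ssec-reject}

A \CTL{} formula is \emph{basic} if it is a Boolean combination of formulas
$\alpha$, $\EX\alpha$ and $\EF\alpha$ with $\alpha$ propositional. It is
\emph{flat} if it is a positive Boolean combination of formulas $\theta$ and
$\AG\theta$ with $\theta$ basic. Flatness will be used for \MSO.

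\begin{theorem}\label{thm-reject}
Given a succinct automaton $\N$, one can compute in polynomial time a flat
formula $\Xi$ and sets $X,Y$ of fresh propositions such that
$\exists X.\forall Y.\neg\Xi$ holds exactly in the trees rejected by $\N$.
\end{theorem}

The propositions in $X$ will describe a certificate of rejection, and
$\exists Y.\Xi$ will say that this certificate has a defect. Let $m$ be the
width of $\N$, and set
\[
\Theta=\Gamma\times[0,m]\times\Gamma,\qquad K=|\Theta|,\qquad M=(m+1)2^m.
\]

\subsubsection{Certificates and their defects}

\begin{definition}
A \emph{certificate} on $\T$ consists of a set of \emph{cut nodes} containing
the root and, for each node $u$, a value $\s{name}(u)\in[0,M]$ and an entry
$\s{ent}(u)\in\Theta\cup\{\bot\}$. A node is \emph{named} if
$\s{name}(u)\ne0$.

Let $v$ be a cut node. Its \emph{block} $B(v)$ is the set of nodes whose
nearest cut ancestor, the node itself included, is $v$. Its \emph{exits} are
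the cut nodes whose predecessor is in $B(v)$. Its \emph{table} $\s{tab}(v)$ is
the set of triples that are entries of nodes of $B(v)$. A state is \emph{live}
at $v$ if $v$ is the root and the state is initial, or if $v$ is not the root
and the state is the third component of a triple in $\s{tab}(v)$.
\end{definition}

A triple $(\gamma,p,\gamma')$ in $\s{tab}(w)$ is meant to say that a
refutation leads from state $\gamma$ at the previous cut node to state
$\gamma'$ at $w$, with least priority $p$.

We would like to test the tables against all computations inside a block.
However, (T3) cannot be expressed in \EQ1, whose formulas remain true when a
subtree is duplicated. We therefore weaken it. A \emph{loose transition} is
defined like a transition, with (T3) replaced by
\begin{enumerate}
\item[(T3$'$)] any two named successors with the same non-zero index have the
  same name.
\end{enumerate}
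Every transition is a loose transition.

\begin{definition}
An \emph{escape} at a cut node $v$ assigns a state $\rho(u)$ to each node of
$B(v)$ and each exit of $v$, and an index to all these nodes except $v$, so
that
\begin{itemize}
\item $\rho(v)$ is live at $v$;
\item for each $u\in B(v)$, the successors of $u$ carry a loose transition from
  $(u,\rho(u))$;
\item for each exit $w$, we have $(\rho(v),p_w,\rho(w))\notin\s{tab}(w)$. Here
  $p_w$ is the least priority $\omega(\rho(u))$ on the path from $v$ to $w$,
  with $v$ included and $w$ excluded.
\end{itemize}
An \emph{accepting chain} is an infinite sequence of cut nodes
$\varepsilon=v_0,v_1,\dots$, where $v_{i+1}$ is an exit of $v_i$, together with
triples $(\gamma_i,p_i,\gamma_{i+1})\in\s{tab}(v_{i+1})$ such that
$\liminf_i p_i$ is even. A \emph{defect} is an escape or an accepting chain.
\end{definition}

\begin{lemma}\label{lem-sound}
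If $\N$ accepts $\T$, then every certificate on $\T$ has a defect.
\end{lemma}

\begin{proof}
Take an accepting computation $\rho$ and a certificate with no escape. The
state $\rho(v_0)$ is live at $v_0=\varepsilon$. Suppose that $\rho(v_i)$ is
live at $v_i$. The restriction of the computation to $B(v_i)$ and its exits is
not an escape. So some exit $v_{i+1}$ has
$(\rho(v_i),p_i,\rho(v_{i+1}))\in\s{tab}(v_{i+1})$, where $p_i$ is the least
priority on the path between the two nodes. Then $\rho(v_{i+1})$ is live at
$v_{i+1}$.

The nodes $v_i$ lie on an infinite branch, and $\liminf_ip_i$ is the least
priority occurring infinitely often along it. This priority is even, so we
have an accepting chain.
\end{proof}

\begin{lemma}\label{lem-complete}
If $\N$ rejects $\T$, then some certificate on $\T$ has finite blocks and no
defect.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop-game}, there is a refutation $(W,\to)$ that contains
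$(\varepsilon,\gamma)$ for every initial $\gamma$.

\emph{Names.} Fix a node $u$. Call a successor $c$ \emph{$\gamma$-blocked} if
$(u,\gamma)\to(c,\gamma')$ for every $\gamma'$ such that
$\s{Next}(\gamma,0,\gamma')$. For each $\gamma\in\Gamma$, select $m+1$
successors that are $\gamma$-blocked, or all of them if there are fewer. At
most $M$ successors are selected in total. We give them distinct non-zero
names, and give the name $0$ to the other successors and to the root. We claim:
\begin{quote}
$(*)$ for every $(u,\gamma)\in W$ and every loose transition $(\iota,\rho)$
from $(u,\gamma)$, some successor $c$ has $(u,\gamma)\to(c,\rho(c))$.
\end{quote}
Suppose not. Then no $\gamma$-blocked successor has index $0$. Since names are
distinct, (T3$'$) implies that each non-zero index is carried by at most one
named successor. So at most $e(\gamma)\le m$ of the $\gamma$-blocked successors
are named. By our selection, this means that all $\gamma$-blocked successors
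are named.

For each $j\in[1,e(\gamma)]$, keep one successor of index $j$, choosing the
named one if there is one. Any other successor $c$ with a non-zero index is
unnamed, hence not $\gamma$-blocked. We can therefore give it index $0$ and a
state $\gamma'$ such that $\s{Next}(\gamma,0,\gamma')$ holds and
$(u,\gamma)\not\to(c,\gamma')$. The result is a transition that avoids
$\s{out}(u,\gamma)$. This contradicts the definition of a refutation, and
proves $(*)$.

\emph{Cut nodes.} Besides the root, we cut at each node whose depth is a
positive multiple of $K$ and which has a descendant at distance $K-1$. Every
infinite branch has infinitely many cut nodes, so blocks are finite by
K\H{o}nig's lemma. The block of each non-root cut node contains a path with $K$
nodes.

\emph{Entries.} Let $w$ be an exit of $v$. Consider the triples
$(\gamma,p,\gamma')$ such that the refutation has a path from $(v,\gamma)$ to
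$(w,\gamma')$ whose least priority, last vertex excluded, is $p$. There are at
most $K$ of them, and we write them on distinct nodes of $B(w)$. All remaining
entries are $\bot$. With this choice, $(v,\gamma)\in W$ whenever $\gamma$ is
live at $v$.

\emph{Absence of defects.} Suppose that $\rho$ is an escape at $v$. Then
$(v,\rho(v))\in W$. By repeated use of $(*)$, we follow edges of the refutation
through vertices of the form $(u,\rho(u))$. As $B(v)$ is finite, we reach an
exit $w$. Then $(\rho(v),p_w,\rho(w))\in\s{tab}(w)$, a contradiction.

Finally, each triple of an accepting chain comes from a path of the refutation.
Concatenating these paths would give an infinite accepting path, which a
refutation does not have.
\end{proof}

\subsubsection{Expressing the existence of a defect}

A \emph{register} is a tuple of propositions storing an element of a finite set
in binary; unused codes are read as a default value. The set $X$ consists of a
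proposition $\s{cut}$ and the registers $\s{name}$ and $\s{ent}$. The set $Y$
contains propositions $\s{root}$, $\s{in}$, $\s{on}$ and $b$, and the registers
\[
x=(x_1,x_2,x_3)\in\Theta,\qquad \rho,g\in\Gamma,\qquad
\iota,\pi,d\in[0,m],\qquad \nu_1,\dots,\nu_m\in[0,M].
\]
It also contains two kinds of auxiliary propositions.
\begin{itemize}
\item Each proposition $z$ above has a copy $z^-$, which holds the value of $z$
  at the predecessor. This is enforced by
  $\AG((z\Rightarrow\AX z^-)\wedge(\neg z\Rightarrow\AX\neg z^-))$.
\item Each condition below on the label, the registers and their copies is
  computed by a circuit of polynomial size. We add one proposition per gate,
  and a constraint such as $\AG(z\Leftrightarrow(z'\wedge z''))$ that fixes its
  value. The condition then stands for the proposition of its output gate.
\end{itemize}
Let $\Xi_0$ be the conjunction of these constraints and of
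\[
\s{root}\ \wedge\ \AG\AX\neg\s{root}\ \wedge\
\AG(\neg\s{cut}\Rightarrow x=x^-)\ \wedge\
\AG\bigl(\s{in}\Leftrightarrow(\s{ent}=x\vee\EX(\neg\s{cut}\wedge\s{in}))\bigr).
\]
Thus $x$ is constant on each block. The last conjunct is satisfied by making
$\s{in}$ true at $u$ exactly when $x(u)$ is the entry of $u$ or of a descendant
of $u$ in the same block. If blocks are finite, induction from the bottom of
each block shows that this is the only solution. For this solution,
\begin{equation}\label{eq-in}
\text{$\s{in}$ holds at a cut node $v$ if, and only if, $x(v)\in\s{tab}(v)$.}
\end{equation}

Escapes are described by $\Xi_1$. The proposition $\s{on}$ marks the block, $g$
stores the state at its top, $\pi$ the least priority seen so far, and $\nu_j$
the name used for index $j$:
\begin{align*}
\Xi_1={}&\EF(\s{on}\wedge\s{cut})\\
&\wedge\AG\Bigl((\s{on}\wedge\s{cut})\Rightarrow
  \bigl[g=\rho\wedge\pi=\omega(\rho)\wedge
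  \bigl((\s{root}\wedge\s{Init}(\rho))\vee
        (\neg\s{root}\wedge\s{in}\wedge x_3=\rho)\bigr)\bigr]\Bigr)\\
&\wedge\AG\Bigl(\s{on}\Rightarrow\Bigl[\s{Lab}(\rho)\wedge
  \bigwedge_{j=1}^m\bigl(j\le e(\rho)\Rightarrow\EX(\iota=j)\bigr)
  \wedge\AX\s{step}\Bigr]\Bigr).
\end{align*}
Here $\s{Lab}(\rho)$ reads the label of the current node, and
\begin{align*}
\s{step}={}&\iota\le e(\rho^-)\wedge\s{Next}(\rho^-,\iota,\rho)\wedge
 \bigl((\iota\ne0\wedge\s{name}\ne0)\Rightarrow\s{name}=\nu^-_\iota\bigr)\\
&\wedge\bigl(\neg\s{cut}\Rightarrow
   [\s{on}\wedge g=g^-\wedge\pi=\min(\pi^-,\omega(\rho))]\bigr)\\
&\wedge\bigl(\s{cut}\Rightarrow[x=(g^-,\pi^-,\rho)\wedge\neg\s{in}]\bigr).
\end{align*}
Accepting chains are described by
\begin{align*}
\Xi_2={}&b\wedge\AG(b\Rightarrow\EX b)\wedge
  \AG\AX\bigl((b\Rightarrow b^-)\wedge d\ge d^-\bigr)\\
&\wedge\AG\bigl((b\wedge\s{cut}\wedge\neg\s{root})\Rightarrow
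   [\s{in}\wedge x_1=x_3^-\wedge x_2\ge d]\bigr)\\
&\wedge\AG\bigl(b\Rightarrow
   \EF(b\wedge\s{cut}\wedge x_2=d\wedge d\text{ is even})\bigr).
\end{align*}
We let $\Xi=\neg\s{cut}\vee(\Xi_0\wedge(\Xi_1\vee\Xi_2))$. This formula is flat,
and can be computed in time polynomial in $|\N|$.

\begin{lemma}\label{lem-formula}
Let $\T$ be labelled with a certificate. If the certificate has a defect, then
$\exists Y.\Xi$ holds. If its blocks are finite and $\exists Y.\Xi$ holds, then
it has a defect.
\end{lemma}

\begin{proof}
Any values of the registers and of $\s{on}$ and $b$, with $x$ constant on
blocks, extend to a labelling that satisfies $\Xi_0$ and~\eqref{eq-in}. We use
this extension in the next two paragraphs.

Take an escape at $v$. Make $\s{on}$ true exactly on $B(v)$, take $\rho$ and
$\iota$ from the escape, and give $g$ and $\pi$ their intended values. At
$u\in B(v)$, let $\nu_j$ be the common name of the named successors of index
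$j$, if there are any. If $v$ is not the root, let $x$ be, on $B(v)$, a triple
witnessing that $\rho(v)$ is live. On the block of each exit $w$, let
$x=(\rho(v),p_w,\rho(w))$. Then $\Xi_1$ holds.

Take an accepting chain, and let $h=\liminf_ip_i$. Make $b$ true exactly on the
branch through the nodes $v_i$. Let $x=(\gamma_i,p_i,\gamma_{i+1})$ on
$B(v_{i+1})$, and $x_3=\gamma_0$ on $B(v_0)$. Choose $i_0$ such that $p_i\ge h$
for all $i\ge i_0$. Let $d=h$ on the subtree rooted at $v_{i_0+1}$, and $d=0$
elsewhere. Then $\Xi_2$ holds.

Now assume that blocks are finite and that some labelling satisfies $\Xi$. The
root is a cut node, so $\Xi_0$ holds, and hence~\eqref{eq-in} holds.

If $\Xi_1$ holds, take a cut node $v$ labelled with $\s{on}$. The state
$\rho(v)$ is live at $v$. By $\s{step}$, all of $B(v)$ is labelled with
$\s{on}$. Hence each node of $B(v)$ is followed by a loose transition, where
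(T3$'$) is ensured by the registers $\nu_j$. On $B(v)$, we have $g=\rho(v)$,
and $\pi$ is the least priority since $v$. So at each exit $w$, the register
$x$ equals $(\rho(v),p_w,\rho(w))$, and this triple is not in $\s{tab}(w)$. This
is an escape.

If $\Xi_2$ holds, start at the root and repeatedly move to a successor
satisfying $b$, then to a witness of the last $\mathbf{EF}$. As $b$ is closed
under predecessors, this gives an infinite branch labelled with $b$. Let
$v_0,v_1,\dots$ be its cut nodes, and set $\gamma_i=x_3(v_i)$ and
$p_i=x_2(v_{i+1})$. Since $x$ is constant on blocks,
$x(v_{i+1})=(\gamma_i,p_i,\gamma_{i+1})$, and this triple is in
$\s{tab}(v_{i+1})$. Along the branch, $d$ is non-decreasing and bounded, hence
eventually constant. Its final value is even and equals $\liminf_ip_i$. This is
an accepting chain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-reject}]
If $\N$ rejects $\T$, the certificate of Lemma~\ref{lem-complete} satisfies
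$\forall Y.\neg\Xi$ by Lemma~\ref{lem-formula}. If $\N$ accepts $\T$, consider
any labelling with $X$. Either $\s{cut}$ is false at the root, or the labelling
is a certificate, which has a defect by Lemma~\ref{lem-sound}. In both cases
$\exists Y.\Xi$ holds.
\end{proof}

\subsection{Results about the size of \EQ2{} formulas}

\begin{theorem}\label{thm-main}
Fix $k\ge0$. Every formula $\exists P.\forall P'.\chi$ with $\chi\in\Q{k}$ is
equivalent, over all trees, to an \EQ2{} formula of $k$-exponential size, which
can be computed in $k$-exponential time.
\end{theorem}

\begin{proof}
Proposition~\ref{prop-aut} gives a graded automaton of $k$-exponential size for
$\neg\chi$. Theorem~\ref{thm-simu} gives a polynomially larger succinct
automaton for $\exists P'.\neg\chi$. The trees it rejects are the models of
$\forall P'.\chi$. By Theorem~\ref{thm-reject}, they are defined by a
polynomially larger formula $\exists X.\forall Y.\neg\Xi$. We output
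$\exists(P\cup X).\forall Y.\neg\Xi$.
\end{proof}

\begin{corollary}\label{cor-main}
Every \Q{k} formula has equivalents of $k$-exponential size in \EQ2{} and in
\AQ2. For $2\le j\le k$, every formula in \EQ{k} or in \AQ{k-1} has an
equivalent of $(k-j)$-exponential size in \EQ{j}.
\end{corollary}

\begin{proof}
For the first claim, apply Theorem~\ref{thm-main} with empty blocks to the
formula and to its negation. For the second, note that
$\AQ{k-1}\subseteq\EQ{k}$. After its first $j-2$ blocks, an \EQ{k} formula
continues as $\exists P.\forall P'.\chi$ or $\forall P.\exists P'.\chi$, with
$\chi\in\Q{k-j}$. We replace this subformula using Theorem~\ref{thm-main} or
its dual.
\end{proof}

\subsection{Branching trees}

In a non-prenex formula, a subformula $\exists P.\chi$ may have to hold at many
nodes, with a different witness for each. Exponentially many computations of a
succinct automaton may then cross the same node. In a branching tree there is
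room to write all of them down.

\begin{lemma}\label{lem-branching}
Given a succinct automaton $\N$ and a proposition $z$, one can compute in
polynomial time an \EQ2{} formula that holds in a branching tree if, and only
if, $\N$ accepts the subtree rooted at each node labelled with $z$.
\end{lemma}

\begin{proof}
We keep the notation of Section~\ref{ssec-reject}, and let
$D=\lceil\log_2K\rceil$. The existential block writes two registers,
$\s{ent}\in\Theta\cup\{\bot\}$ and $\s{init}\in\Gamma$. In this proof,
$\s{tab}(c)$ is the set of triples written exactly $D$ levels below $c$. Each
node has at least $K$ descendants at that distance, and no two nodes share one.
So every family of tables can be written.

Let $W$ contain the pairs $(v,\gamma)$ such that $\gamma$ is the third
component of a triple in $\s{tab}(v)$, or $z$ holds at $v$ and
$\gamma=\s{init}(v)$. Draw an edge from $(v,\gamma)\in W$ to $(c,\gamma')$ when
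$c\in\s{succ}(v)$ and $(\gamma,j,\gamma')\in\s{tab}(c)$ for some $j$. The
labelling is \emph{correct} if
\begin{enumerate}
\item[(a)] $\s{init}(v)$ is initial whenever $z$ holds at $v$;
\item[(b)] for each $(v,\gamma)\in W$, the table of each successor $c$ has
  exactly one triple $(\gamma,\iota(c),\rho(c))$ starting with $\gamma$, and
  $(\iota,\rho)$ is a transition from $(v,\gamma)$;
\item[(c)] all infinite paths of the graph are accepting.
\end{enumerate}
A correct labelling defines a run, so all subtrees rooted at $z$-nodes are
accepted. Conversely, suppose that they are accepted. The run of
Proposition~\ref{prop-game} then contains a pair $(v,\s{init}(v))$, with
$\s{init}(v)$ initial, for each $z$-node $v$. For each vertex $(v,\gamma)$ of
this run, choose a transition included in $\s{out}(v,\gamma)$, and write its
triples in the tables of the successors of $v$. This labelling is correct.

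It remains to express incorrectness in \EQ1. We quantify a proposition $b$,
registers $\gamma,\gamma',\gamma'',j,j',h$ constrained to be constant over the
tree, and a register $x\in\Theta$ with copies $x^{-1},\dots,x^{-D}$ of its
values at the $D$ nearest ancestors. Circuits are handled as before. Write
$[\gamma,j,\gamma']$ for $\mathbf{EX}^D(\s{ent}=(\gamma,j,\gamma'))$, and $*$
for a component that is not compared.

Failure of (a) is $\EF(z\wedge\neg\s{Init}(\s{init}))$. Failure of (b) is
$\EF\bigl(([*,*,\gamma]\vee(z\wedge\s{init}=\gamma))\wedge\beta\bigr)$, where
$\beta$ is the disjunction of
\begin{align*}
&\neg\s{Lab}(\gamma),\qquad \EX\neg[\gamma,*,*],\qquad
 \EX\bigl([\gamma,j,\gamma']\wedge[\gamma,j',\gamma'']\wedge
   (j,\gamma')\ne(j',\gamma'')\bigr),\\
&\EX\bigl([\gamma,j,\gamma']\wedge
   \neg(j\le e(\gamma)\wedge\s{Next}(\gamma,j,\gamma'))\bigr),\\
&1\le j\le e(\gamma)\wedge\Bigl(\AX\neg[\gamma,j,*]\vee
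   \bigl(\EX(b\wedge[\gamma,j,*])\wedge\EX(\neg b\wedge[\gamma,j,*])\bigr)\Bigr).
\end{align*}
These cover, in order, a wrong label, a missing triple, two competing triples,
an illegal triple, and a violation of (T2) or (T3). Finally, let
$\s{ok}=\mathbf{EX}^D(\s{ent}=x^{-D})\wedge x_1=x_3^{-1}\wedge\omega(x_3)\ge h$.
Failure of (c) is
\[
h\text{ is odd}\ \wedge\ \EF b\ \wedge\
\AG\bigl(b\Rightarrow\EX\EU{\s{ok}}{(\s{ok}\wedge b\wedge\omega(x_3)=h)}\bigr).
\]
Indeed, this formula yields an infinite path of nodes $c$ along which the pairs
$(c,x_3(c))$ follow edges of the graph, with least recurring priority $h$.
Conversely, a suitable suffix of any non-accepting path gives values for $h$,
$b$ and $x$ that satisfy it.
\end{proof}

\begin{theorem}\label{thm-branching}
Fix $k\ge1$. Over branching trees, every \Q{k} formula is equivalent to an
\EQ2{} formula of $(k-1)$-exponential size.
\end{theorem}

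\begin{proof}
The formula is obtained from some $\Phi\in\CTL$ by substituting formulas
$\exists P_i.\chi_i$, with $\chi_i\in\Q{k-1}$, for fresh propositions $z_i$.
Since $\forall$ commutes with $\mathbf{AG}$, it is equivalent to
\[
\exists(z_i)_i.\Bigl(\Phi\wedge
\bigwedge_i\AG(z_i\Rightarrow\exists P_i.\chi_i)\wedge
\bigwedge_i\forall P_i.\AG(\neg z_i\Rightarrow\neg\chi_i)\Bigr).
\]
Proposition~\ref{prop-aut} and Theorem~\ref{thm-simu} give succinct automata of
$(k-1)$-exponential size for the formulas $\exists P_i.\chi_i$. We translate
the first family of conjuncts with Lemma~\ref{lem-branching}, and the second
with Theorem~\ref{thm-main}. After renaming bound propositions, the quantifier
prefixes merge into one $\exists\forall$ prefix.
\end{proof}

\subsection{Lower bounds}

We see infinite words as trees of arity one, on which $\mathbf{EX}$ and
$\mathbf{EU}$ are the linear-time next and until. Every first-order property of
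infinite words, over the order and unary predicates, can be expressed at the
first position with these two operators~\cite{Kam68,GPSS80}.

Let $F_1=2^n$ and $F_{k+1}=F_k\cdot2^{F_k}$, so that $F_k\ge\exp_k(n)$. The
following is the yardstick construction~\cite{Sto74,SVW87,LM14}. We include it
because the exact number of blocks matters.

\begin{lemma}\label{lem-yard}
For fixed $k\ge1$ and all $n\ge1$, there is an \EQ{k} formula
$\s{yard}_k(a,b)$ of size $O(n)$ with the following property. On a word where
$a$ holds only at position $i_a$ and $b$ holds only at position $i_b$, it is
true if, and only if, $i_b=i_a+F_k$.
\end{lemma}

\begin{proof}
For $k=1$, we quantify existentially the bits $c_1,\dots,c_n$ of a counter
modulo $2^n$ and its carries $z_0,\dots,z_n$ in
\begin{multline*}
\AG\Bigl(z_0\wedge\bigwedge_{i=1}^n
 \bigl[(z_i\Leftrightarrow(z_{i-1}\wedge c_i))\wedge
 ((\EX c_i)\Leftrightarrow(c_i\oplus z_{i-1}))\bigr]\Bigr)\\
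\wedge\AG\Bigl(a\Rightarrow\Bigl[\bigwedge_{i=1}^n\neg c_i\wedge
 \EU{\neg z_n}{(z_n\wedge\EX b)}\Bigr]\Bigr).
\end{multline*}
For the induction step, we use propositions $r$ and $c$. A \emph{segment} is a
maximal interval that starts at an $r$-position and contains no other
$r$-position. Consider two first-order properties, independent of $n$.
\begin{itemize}
\item[$\alpha$:] A segment starts at $i_a$, and $c$ is false throughout it. The
  next segment on which $c$ is false throughout starts at $i_b$.
\item[$\beta$:] If $a'$ holds only at $i$, $b'$ holds only at $i'$, and
  $i\ge i_a$, then the following holds. If $r$ holds at $i$, then $i'$ is the
  next $r$-position. Moreover, $c$ has different values at $i$ and $i'$ if, and
  only if, $c$ holds at all positions before $i$ in the segment of $i$.
\end{itemize}
Writing $\alpha$ and $\beta$ as temporal formulas of constant size, we let
\[
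\s{yard}_{k+1}(a,b)=\exists r,c.\ \forall a',b'.\
\bigl(\alpha\wedge(\beta\vee\neg\s{yard}_k(a',b'))\bigr).
\]
The universal part imposes the conclusions of $\beta$ for all $i\ge i_a$ and
$i'=i+F_k$. So from $i_a$ on, all segments have length $F_k$, and they encode
$0,1,2,\dots$ modulo $2^{F_k}$, least significant bit first. Such a labelling
exists, and it satisfies $\alpha$ exactly when $i_b=i_a+F_k2^{F_k}$. As
$\neg\s{yard}_k$ is in \AQ{k}, the prenex form of $\s{yard}_{k+1}$ is in
\EQ{k+1}.
\end{proof}

\begin{theorem}\label{thm-lower}
Fix $2\le j\le k$ and $d\ge1$. There are $\epsilon>0$ and formulas
$\phi_n\in\EQ{k}$ and $\psi_n\in\AQ{k-1}$ of size $O(n)$ such that every
\EQ{j} formula equivalent to $\phi_n$ or to $\psi_n$ has size
$\Omega(\exp_{k-j}(n)^\epsilon)$. This holds even if equivalence is only
required over labellings of the complete infinite $d$-ary tree.
\end{theorem}

\begin{proof}
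Write $\s{yard}_k(a,b)$ with $\mathbf{EX}$ and $\mathbf{EU}$ as its only
temporal operators, and take a fresh proposition $y$. Replace each $\EX\zeta$
by $\EX(y\wedge\zeta)$, and each $\EU\zeta{\zeta'}$ by
$\EU{(y\wedge\zeta)}{(y\wedge\zeta')}$. Call the result $\phi_n$. If $y$ marks
exactly one infinite branch of a tree, then $\phi_n$ holds if, and only if,
$\s{yard}_k(a,b)$ holds on the word along that branch.

Let $\Psi\in\EQ{j}$ be equivalent to $\phi_n$ and have size $N\ge2$. It has the
form $\exists P.\chi$ with $\chi\in\Q{j-1}$. By Proposition~\ref{prop-aut} and
Theorem~\ref{thm-simu}, it is equivalent to a succinct automaton with at most
$\exp_j(N^C)$ states, where $C$ depends only on $j$.

Consider the complete $d$-ary tree in which $y$ marks one branch, $a$ holds
only at the root, and $b$ holds only at depth $F_k$ on that branch. Take an
accepting computation on it. Suppose that the nodes of the branch at two depths
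$1\le i<i'\le F_k$ have the same state. Replacing the subtree at the first node
with the subtree at the second gives another accepted complete $d$-ary tree.
There $b$ holds at depth $F_k-(i'-i)$, so $\phi_n$ is false, a contradiction.
Hence $\exp_j(N^C)\ge F_k\ge\exp_k(n)$, that is, $N^C\ge\exp_{k-j}(n)$.

Finally, $\phi_n$ has the form $\exists r,c.\psi_n$ with $\psi_n\in\AQ{k-1}$.
An \EQ{j} equivalent of $\psi_n$ gives one for $\phi_n$ by adding two
quantifiers.
\end{proof}

So the number of exponentials cannot be reduced in Theorem~\ref{thm-main},
whose formulas include \EQ{k+2}, nor in the second claim of
Corollary~\ref{cor-main}. Taking $d=2$ and using $\AQ{k}\subseteq\Q{k}$, the same
holds for Theorem~\ref{thm-branching}. This establishes all our entries in
Table~\ref{tab}.

\section{Application to \MSO}

We consider \MSO{} over trees, with atomic formulas $x=y$, $\s{Edg}(x,y)$ for
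the successor relation, $x<y$ for its transitive closure, $x\in X$, and
$\s P_a(x)$ for the labels. A block of quantifiers may mix first- and
second-order variables.

The class $\Delta_k$ of~\cite[Section~7]{LM24} consists, up to a linear-size
rewriting given there, of positive Boolean combinations of prenex formulas with
at most $k+1$ blocks. That paper translates the sentences of $\Delta_k$ into
$\Delta_4$, with one alternation of second-order quantifiers and a
$(k+2)$-exponential blow-up. The normal form below lies in $\Delta_3$.

\begin{theorem}\label{thm-mso}
Fix $k\ge2$. Every prenex sentence with $k$ blocks, the first one existential,
is equivalent to a sentence of $(k-2)$-exponential size of the form
\[
\exists\bar X.\ \forall\bar Y.\ \exists\bar x.\ \forall\bar y.\ \theta,
\]
where $\bar X,\bar Y$ are set variables, $\bar x,\bar y$ are first-order
variables, and $\theta$ is quantifier-free. For every fixed $k\ge0$, each
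sentence in $\Delta_k$ has an equivalent of this form of $k$-exponential size.
\end{theorem}

\begin{proof}
We treat all variables as propositions. When first-order variables denote
singletons, the five kinds of atomic formulas are expressed by
\[
\EF(x\wedge y),\quad \EF(x\wedge\EX y),\quad \EF(x\wedge\EX\EF y),\quad
\EF(x\wedge X),\quad \EF(x\wedge a).
\]
Let $S_i$ say that the first-order variables of the $i$-th block are
singletons. We keep the prefix, and replace the matrix $\mu$ with
$S_1\wedge(S_2\Rightarrow(S_3\wedge\cdots\mu))$. By Example~\ref{ex-single} and
the proof of Proposition~\ref{prop-aut}, this matrix has a graded automaton of
polynomial size. We eliminate the $k-2$ inner blocks as in that proof, each at
the cost of one exponential. We treat the two outer blocks as in
Theorem~\ref{thm-main}. This gives an equivalent formula
$\exists\bar X.\forall\bar Y.\neg\Xi$ of $(k-2)$-exponential size, with $\Xi$
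flat.

It remains to write $\Xi$ as a $\forall^*\exists^*$ first-order sentence of
linear size. Each of $\EX\alpha$ and $\EF\alpha$, with $\alpha$ propositional,
is expressed at a node $x$ with a single quantifier. So a basic formula $\zeta$,
in negation normal form, becomes a positive combination $\zeta(x)$ of formulas
with at most one quantifier each. Its universal quantifiers can be pulled out
first. Then $\AG\zeta$ becomes $\forall x.\zeta(x)$, and $\zeta$ at the root
becomes $\forall x.((\exists y.\s{Edg}(y,x))\vee\zeta(x))$. Positive
combinations of $\forall^*\exists^*$ sentences are again of this form, after
renaming variables.

For the last claim, merging the prefixes of a positive combination of prenex
sentences with at most $k+1$ blocks gives a prenex sentence with $k+2$ blocks,
the first one existential.
\end{proof}

\section{Conclusion}

We have determined the number of exponentials needed to translate between any
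two prenex levels of \QCTL{} from the second level on: each block removed costs
exactly one. Over branching trees, which include Rabin's binary tree, the cost
of collapsing \Q{k} is also determined.

Over arbitrary trees, we have only shown that the cost for \Q{k} is $k-1$ or
$k$ exponentials. The simplest open case is whether the formulas
$\AG(z\Rightarrow\exists P.\phi)$, with $\phi$ in \CTL, have \EQ2{} equivalents
of polynomial size. By Theorem~\ref{thm-branching}, a negative answer would
have to use leaves or nodes with a single successor. We also do not know
whether the bounds of Theorem~\ref{thm-mso} are optimal.

\end{document}
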